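\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\st}[1]{{}_\star{#1}}
\newcommand{\Maps}{C^r_{\star\mathrm{Orb}}(\cO,\cP)}
\newcommand{\Secs}{\sD^r_{\mathrm{Orb}}(\st f^*(T\cP))}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spaces of Orbifold Mappings by Averaging]{The Manifold Structure of Spaces of Complete Orbifold Mappings by Averaging}
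\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Borzellino and Brunsden asserts that the complete $C^r$ maps from a compact orbifold $\cO$ to an orbifold $\cP$ form a $C^\infty$ Banach ($r$ finite) or Fr\'echet ($r=\infty$) manifold, modeled on orbisections of the pullback tangent orbibundle. We give a short proof that uses no Riemannian geometry. A single finite average, Bochner's, makes the compatibility equations for the local lifts linear. The mapping space is then locally a submanifold of one vector space, and its charts are affine projections. Complete maps are understood as groupoid homomorphisms over finite covers. This amends the printed definition, for which we show that the assertion is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

For manifolds $M$ and $N$ with $M$ compact, the space $C^r(M,N)$ is classically a smooth manifold whose model at $f$ is the space of $C^r$ sections of $f^*(TN)$ \cite{Eel,Pal}. Borzellino and Brunsden \cite[Theorem~1]{BB13} state the analogue for orbifolds. They work with \emph{complete} orbifold maps, which remember their local lifts and the accompanying homomorphisms of isotropy groups. Our purpose is to give a simpler proof of that theorem.

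The definition needs attention first. If the one printed in \cite{BB13} is taken word for word, the theorem is false, even for maps from a torus to $\R/\Z_2$, and the pullback orbibundle is not determined by the map (section~\ref{Why}). We therefore adopt three conventions, each suggested by \cite{BB13} itself.
\begin{enumerate}
\item Lifts are recorded on a finite cover of the source. Such a cover is declared to be implicit in \cite[Section~3]{BB13}.
\item A lift keeps its target chart, which need not be centered at the image point. This is how lifts are built and compared in \cite[Section~7]{BB13}.
\item The homomorphism $\Theta$ is given on all changes of chart, and not only on isotropy groups. This makes precise the identification with groupoid homomorphisms announced in \cite[Section~1]{BB13}.
\end{enumerate}
The outcome is definition~\ref{CompleteMap}. With it the theorem holds with no further hypothesis. As in \cite{BB13}, orbifolds are effective and may have singularities of codimension one.

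\begin{theorem}\label{Main}
Let $1\le r\le\infty$, and let $\cO$ and $\cP$ be $C^r$ orbifolds without boundary, $\cO$ being compact. In its $C^r$ topology, the space $\Maps$ of complete $C^r$ orbifold maps is a Hausdorff $C^\infty$ manifold. Its model at $\st f$ is the space $\Secs$ of $C^r$ orbisections of the pullback tangent orbibundle, which is a separable Banach space for finite $r$ and a separable Fr\'echet space for $r=\infty$.
\end{theorem}

In \cite{BB13}, lifts are compared as germs, so that the size of a chart is immaterial. One may do the same here. The precise equivalence relation is given in definition~\ref{Equivalence}.

\begin{corollary}\label{Germs}
Mark finitely many points of $\cO$, at least one in each component. Identify complete maps, over possibly different covers, when they differ by changes of chart that are trivial at the marked points. The resulting space is a Hausdorff $C^\infty$ manifold with the same local models.
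\end{corollary}

When the target has no singular points, the printed definition needs no amendment, and we recover the printed statement.

\begin{corollary}\label{ManifoldTarget}
If $\cP$ is a manifold, the conclusion of theorem~\ref{Main} holds for the ordinary space $C^r(\cO,\cP)$ of maps that are $C^r$ in every chart.
\end{corollary}

The idea of the proof is easily described. The lifts of a map near $\st f$ have the form $\tilde f+u$, where $u$ is a small $\R^m$-valued function. Each change of chart $\gamma\colon y\to z$ of the source imposes a nonlinear equation $u(z)=T_\gamma(u(y))$. Orbisections are the solutions of the linearized equations $\sigma(z)=A_\gamma\sigma(y)$, where $A_\gamma=DT_\gamma(0)$. A weighted average of the maps $A_\gamma^{-1}T_\gamma$ is a change of variable that turns the first system into the second.

Several related constructions are known. W.~Chen \cite{Che} showed that the $C^r$ maps, taken up to isomorphism, form a Banach orbifold. There are later treatments by B.~Chen, Du and Liao \cite{CDL} and, through bibundles, by Sugimoto \cite{Sug}. Roberts and Vozzo \cite{RV} treat a manifold source by means of finite closed covers, extension operators and a submersion theorem for mapping spaces. The closest work, and the shortest argument we know, is that of Haefliger \cite[IV.3]{Hae} for continuous pointed morphisms. Definition~\ref{Equivalence} and the injectivity argument for corollary~\ref{Germs} are adapted from it.

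Both \cite{BB13} and \cite{Hae} obtain their charts from the exponential map of an invariant Riemannian metric. Haefliger also extends changes of chart over convex geodesic balls, and he refers to the classical case for the differentiability of the atlas. Here the metric, its geodesics and the extension property are all replaced by the one formula \eqref{Average}. The charts are restrictions of affine maps, and we do not invoke the manifold structure of $C^r(M,N)$. The analysis consists of the finite-dimensional inverse function theorem and an $\Omega$-lemma, which we prove. The formula itself is Bochner's \cite{Boc} for linearizing a group action at a fixed point, and it is used for that purpose in \cite{BB08}. Its weights are the usual cutoff functions of a proper groupoid \cite{Tu}, and averaging is also a familiar tool for linearizing such groupoids \cite{Zun}. Our contribution is to apply the formula along a map, where it yields the charts of the mapping space.

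The paper is arranged as follows. Sections~\ref{MapSection} and \ref{TopologySection} define complete maps and their topology. Section~\ref{Why} contains the counterexamples, which the proof does not use. Section~\ref{PullbackSection} describes the model space, and section~\ref{ProofSection} proves theorem~\ref{Main}. The corollaries are deduced in section~\ref{CoverSection}, and the $\Omega$-lemma is proved in section~\ref{AnalysisSection}.

\section{Complete Orbifold Maps}\label{MapSection}

\subsection*{Charts and arrows}
A \emph{chart} of an $n$-dimensional orbifold consists of an open ball $\tilde U$ about $0\in\R^n$, a finite group $\Gamma\subset O(n)$, and a map $\pi$ identifying $\tilde U/\Gamma$ with an open subset of the underlying space; see \cite[Section~2]{BB08}. A \emph{transition} is a diffeomorphism $\psi$ from an open subset of one chart onto an open subset of a chart, with $\pi\circ\psi=\pi$. Compatibility of charts means that any two points with the same image under $\pi$ are related by a transition.

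An \emph{arrow} is a germ $\gamma$ of a transition. We write $s\gamma$ and $t\gamma$ for its source and target, and $[\psi]$ for the set of all germs of $\psi$. The sets $[\psi]$ are a basis for a topology in which composition and inversion are continuous and $s$ is a local homeomorphism. The members of a family of charts are always regarded as disjoint, even when a chart is listed twice. The following is standard (compare \cite{MM}); we include a proof that is valid for $r=1$.

\begin{lemma}\label{Sheets}
Any two points $y,z$ of charts have neighborhoods $Y,Z$ such that the arrows from $Y$ to $Z$ form a finite, possibly empty, disjoint union of sets $[\psi]$, where $\psi$ maps $Y$ onto $Z$ and $y$ to $z$. The space of arrows is Hausdorff, the identity germs form an open and closed subset, and the arrows with both ends in a given compact set form a compact set.
\end{lemma}

\begin{proof}
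Let $\psi$ be a transition from a ball in $\tilde U$ into the same chart $\tilde U$. The finitely many closed sets $\{\psi=a\}$, $a\in\Gamma$, cover the ball, so their interiors have dense union. Hence the continuous map $D\psi$ has values in $\Gamma$ and is a constant $a$. Only $\{\psi=a\}$ can then have interior points, so $\psi=a$. Thus the arrows from $\tilde U$ to itself form the space $\Gamma\times\tilde U$.

If $\pi(y)\ne\pi(z)$, take $Y$ and $Z$ with disjoint images. Otherwise take a transition $\phi$ with $\phi(y)=z$, a small ball $Y$ about $y$, and $Z=\phi(Y)$. The required transitions are the $\phi\circ a$ with $a\in\Gamma$ and $ay=y$. The remaining assertions follow at once from these two descriptions.
\end{proof}

Every $C^r$ orbifold, $r\ge1$, has a compatible $C^\infty$ structure \cite[Theorem~7.4]{Kan}. As in \cite[Section~7]{BB13}, we fix one on $\cP$. Some smoothing is needed even to state theorem~\ref{Main}, since $T\cP$ is otherwise only $C^{r-1}$. Let $m=\dim\cP$. Let $V$ be the disjoint union of any family of $C^\infty$ charts covering $\cP$, for instance all of them, and let $H$ be the space of germs of $C^\infty$ transitions between these charts.

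A \emph{cover} of $\cO$ is a finite disjoint union $K=\bigsqcup K_i$, where $K_i$ is a closed ball about the origin in a chart $(\tilde U_i,\Gamma_i)$, such that $\pi$ maps the interior $K^\circ$ onto $\cO$. We denote by $G$ the compact space of arrows with both ends in $K$. A map on $K$, or on an open subset of $K\times\R^m$, is called $C^r$ if it is locally the restriction of a $C^r$ map on an open subset of Euclidean space.

\begin{definition}\label{CompleteMap}
A \emph{complete $C^r$ orbifold map} $\st f=(\tilde f,\Theta_f)$ over $K$ consists of a $C^r$ map $\tilde f\colon K\to V$ and a continuous map $\Theta_f\colon G\to H$ such that $\Theta_f(\gamma)$ is an arrow from $\tilde f(s\gamma)$ to $\tilde f(t\gamma)$ and
\[
\Theta_f(\delta\gamma)=\Theta_f(\delta)\Theta_f(\gamma)\qquad\text{whenever }s\delta=t\gamma.
\]
These maps form a set $\sM(K)$, and $\Maps$ is the disjoint union of the sets $\sM(K)$ over all covers.
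\end{definition}

Such a pair induces a continuous map $f$ of the underlying spaces. Since $K_i$ is connected, $\tilde f|_{K_i}$ is a lift of $f$ to a single chart of $\cP$. For the same reason, $\Theta_f$ is given on $\Gamma_i\times K_i$ by a homomorphism from $\Gamma_i$ to the group of that chart, and the lift is equivariant with respect to it. These are the data of \cite{BB13}. The other values of $\Theta_f$ record how the lifts are glued.

\subsection*{Weights}
All sums below run over arrows in $G$.

\begin{lemma}\label{Weights}
There is a $C^r$ function $\chi\ge0$ on $K$, with support in $K^\circ$, such that
\begin{equation}\label{SumOne}
\sum_{s\gamma=y}\chi(t\gamma)=1\qquad(y\in K).
\end{equation}
Moreover, given $y_0\in K$ and a compact set $S\subset K^\circ$, there are transitions $\psi_1,\dots,\psi_p$ whose germs at any $y\in K$ near $y_0$ are distinct, lie in $G$, and include all arrows from $y$ to $S$.
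\end{lemma}

\begin{proof}
The arrows from $y_0$ to $S$ form a compact discrete set, so there are finitely many. Represent them by transitions $\psi_a$ with values in $K^\circ$ and with the $[\psi_a]$ disjoint. The arrows of $G$ that end in $S$ and lie in no $[\psi_a]$ form a compact set. Their sources avoid $y_0$, and hence a neighborhood of $y_0$. This proves the second assertion.

Choose a $C^r$ function $\chi_0\ge0$ with support in $K^\circ$ that is positive somewhere over each point of $\cO$. The function $\mu(y)=\sum_{s\gamma=y}\chi_0(t\gamma)$ is positive, and it is $C^r$ by the second assertion. Composition with $\gamma$ matches the arrows leaving $t\gamma$ with those leaving $s\gamma$, so $\mu(t\gamma)=\mu(s\gamma)$. Put $\chi=\chi_0/\mu$.
\end{proof}

\section{The Topology of the Function Space}\label{TopologySection}

Let $\sE=C^r(K,\R^m)$, with uniform convergence of each derivative of order at most $r$. Since $K$ is a finite union of closed balls, this is one of the standard separable Banach ($r$ finite) or Fr\'echet ($r=\infty$) spaces. We write $\|u\|_0$ for the supremum norm and $B_\rho$ for the open ball of radius $\rho$ about $0\in\R^m$. Each chart of $\cP$ lies in $\R^m$, so a lift $\tilde f$ determines an element of $\sE$.

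\begin{definition}\label{Topology}
The \emph{$C^r$ topology} on $\sM(K)$ is the coarsest one for which the map $\st g\mapsto\tilde g\in\sE$ is continuous and the set $\{\st g\mid\Theta_g(Q)\subset[h]\}$ is open for every compact $Q\subset G$ and every transition $h$ of $\cP$. We give $\Maps$ the disjoint union topology.
\end{definition}

For $Q=\{a\}\times K_i$ with $a\in\Gamma_i$, this says that nearby maps have the same homomorphisms, as is required in \cite[Section~3]{BB13}. The topology is Hausdorff, because the evaluations $\st g\mapsto\Theta_g(\gamma)\in H$ are continuous and separate points.

Fix $\st f\in\sM(K)$. Choose finitely many compact sets $Q_j\subset G$ whose interiors in $G$ cover $G$, and transitions $h_j$ with $\Theta_f(Q_j)\subset[h_j]$. For all small $\rho>0$, both sides of the following identities are defined and equal on $\tilde f(s\gamma)+B_\rho$:
\begin{align}
h_j&=h_k&&\text{if }\gamma\in Q_j\cap Q_k,\label{Agree}\\
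h_k\circ h_j&=h_l&&\text{if }\gamma\in Q_j,\ \delta\in Q_k,\ \delta\gamma\in Q_l.\label{Compose}
\end{align}
Indeed, for each of the finitely many choices of indices, the points $\tilde f(s\gamma)$ in question form a compact set, and the two sides have the same germ at each of them. We may therefore define
\[
T_\gamma(v)=h_j\bigl(\tilde f(s\gamma)+v\bigr)-\tilde f(t\gamma)\qquad(\gamma\in Q_j,\ v\in B_\rho).
\]
This is continuous in $(\gamma,v)$, and
\begin{equation}\label{Action}
T_\gamma(0)=0,\qquad T_\delta(T_\gamma(v))=T_{\delta\gamma}(v)\quad\text{if }v,\,T_\gamma(v)\in B_\rho.
\end{equation}
For $0<\eps\le\rho$, let $\sN(\st f,\eps)$ be the set of $\st g\in\sM(K)$ with $\|\tilde g-\tilde f\|_0<\eps$ and $\Theta_g(Q_j)\subset[h_j]$ for all $j$. It is an open neighborhood of $\st f$.

\begin{proposition}\label{Neighborhood}
The map $\st g\mapsto u=\tilde g-\tilde f$ is a homeomorphism from $\sN(\st f,\eps)$ onto the set of $u\in\sE$ that satisfy $\|u\|_0<\eps$ and
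\begin{equation}\label{Nonlinear}
u(t\gamma)=T_\gamma(u(s\gamma))\qquad(\gamma\in G).
\end{equation}
\end{proposition}

\begin{proof}
Let $\st g\in\sN(\st f,\eps)$. For $\gamma\in Q_j$, the arrow $\Theta_g(\gamma)$ must be the germ of $h_j$ at $\tilde g(s\gamma)$. So $\st g$ has the same target charts as $\st f$ and is determined by $u$. Equation \eqref{Nonlinear} says that this germ has target $\tilde g(t\gamma)$. Conversely, given a solution $u$, put $\tilde g=\tilde f+u$ and define $\Theta_g$ by the same rule. It is well defined by \eqref{Agree}, continuous, and multiplicative by \eqref{Compose}.

The map is continuous by definition. The condition $\Theta_g(Q)\subset[h]$ says that, for each $j$, the lift $\tilde g$ carries the compact set $s(Q\cap Q_j)$ into the open set where $h_j$ and $h$ have the same germ. This is an open condition on $u$, so the inverse is continuous.
\end{proof}

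\section{Why the Printed Definition Must Be Amended}\label{Why}

As printed in \cite[Section~2]{BB13}, a complete map consists of a continuous map $f$ and, at every point $x$, a homomorphism of isotropy groups and the germ of an equivariant lift to a chart centered at $f(x)$. No relation between the choices at different points is imposed. The next three examples correspond to the three conventions of the introduction. In each, $\cP=\R/\Z_2$ and $\cO$ is a manifold, so all homomorphisms of isotropy groups are trivial. A basic neighborhood of the zero map then consists of the maps whose lifts are uniformly small together with finitely many derivatives; compare \cite[Section~5]{BB13}.

\begin{example}
Let $\cO=\R^2/(2\pi\Z)^2$ and $g(y_1,y_2)=|c\sin y_1|$ with $c>0$. At each point of the circle $y_1=0$ we may choose either of the germs $\pm c\sin y_1$ as the lift. This gives $2^{\mathfrak c}$ distinct complete maps in the printed sense, where $\mathfrak c$ is the cardinality of $\R$. Any neighborhood of the zero map contains all of them once $c$ is small. A separable Fr\'echet space has at most $\mathfrak c$ points, so \cite[Theorem~1]{BB13} fails for the printed definition.
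\end{example}

\begin{example}
Let $\cO$ be a point. If the target chart must be centered at the image, there is one complete map for each point of $\cP$. The mapping space is $[0,\infty)$, which is not modeled on a vector space at $0$. With definition~\ref{CompleteMap}, the maps over the one-point cover form the manifold $V$.
\end{example}

\begin{example}
Cover $\cO=\R/2\pi\Z$ by $K=[-1,4]\sqcup[3,6]$, and take $V=\R$. Suppose that we record the two lifts but not their gluing. We obtain the closed cone of those $u\in\sE$ for which $|u|$ descends to the circle. It contains $1$ and $\sin(y/2)$ but not their sum. It is therefore not a smooth submanifold of $\sE$, since a closed cone that is smooth at its vertex equals its tangent space there. The two functions are sections of two different pullbacks of $T\cP$ by the zero map, the cylinder and the M\"obius band. The printed data do not distinguish these bundles, whereas $\Theta_f$ does.
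\end{example}

The need for gluing data in forming pullbacks is well known \cite{MP,CR}. Difficulties with the related constructions in \cite{BB08} were pointed out by Schmeding \cite{Sch}.

\section{Pullbacks and Their Orbisections}\label{PullbackSection}

Let $A_\gamma=DT_\gamma(0)\in GL(m,\R)$ be the derivative of the germ $\Theta_f(\gamma)$ at its source. Then $A_{\delta\gamma}=A_\delta A_\gamma$. On $Q_j$ we have $A_\gamma=Dh_j(\tilde f(s\gamma))$, which is a $C^r$ function of $s\gamma$.

\begin{definition}
The \emph{pullback} $\st f^*(T\cP)$ is the $C^r$ linear orbibundle over $\cO$ with charts $K_i^\circ\times\R^m$, in which an arrow $\gamma$ identifies $(s\gamma,v)$ with $(t\gamma,A_\gamma v)$. A \emph{$C^r$ orbisection} is thus a $C^r$ map $\sigma\colon K^\circ\to\R^m$ such that
\begin{equation}\label{Linear}
\sigma(t\gamma)=A_\gamma\sigma(s\gamma)
\end{equation}
for all arrows between points of $K^\circ$. The space $\Secs$ of orbisections carries the topology of $C^r$ convergence on compact sets.
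\end{definition}

Within a single chart this is the construction of \cite[Section~6]{BB13}. Let $\sD\subset\sE$ be the closed subspace of maps that satisfy \eqref{Linear} for all $\gamma\in G$, and put
\begin{equation}\label{Projection}
(\Pi u)(y)=\sum_{s\gamma=y}\chi(t\gamma)\,A_\gamma^{-1}u(t\gamma)\qquad(y\in K).
\end{equation}

\begin{proposition}\label{Model}
The operator $\Pi$ is a continuous linear projection of $\sE$ onto $\sD$, and restriction to $K^\circ$ is an isomorphism $\sD\to\Secs$ of topological vector spaces. In particular, $\Secs$ is a separable Banach space for finite $r$ and a separable Fr\'echet space for $r=\infty$.
\end{proposition}

\begin{proof}
By lemma~\ref{Weights}, formula \eqref{Projection} defines a continuous linear map from $C^r(K^\circ,\R^m)$ to $\sE$. Its values lie in $\sD$, because
\[
(\Pi u)(t\gamma)=A_\gamma\sum_{s\delta=t\gamma}\chi(t\delta)\,A_{\delta\gamma}^{-1}u(t\delta)=A_\gamma(\Pi u)(s\gamma).
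\]
If $u$ is an orbisection, then $\Pi u=u$ on $K^\circ$ by \eqref{SumOne}. As $K^\circ$ is dense in $K$, it follows that $\Pi$ inverts the restriction map and fixes $\sD$. Finally, a closed subspace of $\sE$ is complete and separable.
\end{proof}

\section{The Averaging Map and Proof of Theorem~\ref{Main}}\label{ProofSection}

Define $L\colon K\times B_\rho\to\R^m$ by
\begin{equation}\label{Average}
L(y,v)=\sum_{s\gamma=y}\chi(t\gamma)\,A_\gamma^{-1}T_\gamma(v).
\end{equation}
Write $(L_*u)(y)=L(y,u(y))$ and $\sU_\eps=\{u\in\sE\mid\|u\|_0<\eps\}$.

\begin{proposition}\label{Linearization}
For small $\eps>0$, the map $L_*$ is a $C^\infty$ diffeomorphism from $\sU_\eps$ onto an open subset of $\sE$, and $u\in\sU_\eps$ satisfies \eqref{Nonlinear} if and only if $L_*u\in\sD$. In that case $L_*u=\Pi u$.
\end{proposition}

\begin{proof}
By lemma~\ref{Weights}, $L$ is locally a finite sum of terms
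\[
\chi(\psi_a(y))\,Dh_j(\tilde f(y))^{-1}\bigl(h_j(\tilde f(y)+v)-h_j(\tilde f(y))\bigr).
\]
Since $h_j$ is $C^\infty$, the map $L$ and all its derivatives in $v$ are $C^r$. By \eqref{SumOne}, $D_vL(y,0)=I$. Decrease $\rho$ so that $\|D_vL-I\|\le\frac12$ on $K\times B_\rho$. Each $L(y,\cdot)$ is then injective on $B_\rho$ and has invertible derivative. Lemma~\ref{Omega} gives the first assertion for every $\eps\le\rho$.

Since $G$ is compact, we may choose $\eps\le\rho$ with $T_\gamma(B_\eps)\subset B_\rho$ for all $\gamma$. As $\delta$ runs through the arrows leaving $t\gamma$, the product $\delta\gamma$ runs through those leaving $s\gamma$. So \eqref{Action} gives, for $v\in B_\eps$,
\[
L(t\gamma,T_\gamma(v))=A_\gamma\sum_{s\delta=t\gamma}\chi(t\delta)\,A_{\delta\gamma}^{-1}T_{\delta\gamma}(v)=A_\gamma L(s\gamma,v).
\]
Now apply the injective map $L(t\gamma,\cdot)$ to both sides of \eqref{Nonlinear}. The result is the equivalent equation $(L_*u)(t\gamma)=A_\gamma(L_*u)(s\gamma)$, which is \eqref{Linear}. Finally, substituting \eqref{Nonlinear} in \eqref{Average} gives \eqref{Projection}.
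\end{proof}

\begin{proof}[Proof of theorem~\ref{Main}]
By propositions~\ref{Neighborhood} and \ref{Linearization}, the map
\begin{equation}\label{Chart}
\Phi_f(\st g)=\Pi(\tilde g-\tilde f)
\end{equation}
is a homeomorphism from $\sN(\st f,\eps)$ onto the open subset $\sD\cap L_*(\sU_\eps)$ of $\sD$. Let $\Phi_{f'}$ be another such chart of $\sM(K)$, made with any choices, and let $\Pi'$ be its projection. On the overlap,
\[
\Phi_{f'}\circ\Phi_f^{-1}(\sigma)=\Pi'\bigl(L_*^{-1}\sigma+\tilde f-\tilde f'\bigr).
\]
This is a $C^\infty$ map followed by a continuous affine map, so the charts form a $C^\infty$ atlas. The space is Hausdorff by the remark after definition~\ref{Topology}, and proposition~\ref{Model} identifies the model.
\end{proof}

\begin{remark}
The average is taken over arrows of the source only. To construct the atlas we used nothing about the target except that its transitions form a pseudogroup of $C^\infty$ diffeomorphisms. The construction therefore applies even to pseudogroups that preserve no Riemannian metric.
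\end{remark}

\section{Changing the Cover}\label{CoverSection}

Both corollaries rest on the following observation.

\begin{lemma}\label{Restriction}
For any covers $K$ and $K'$, the restriction map $\sM(K\sqcup K')\to\sM(K)$ is a local $C^\infty$ diffeomorphism.
\end{lemma}

\begin{proof}
The map is continuous. Every point of $K'$ is joined to $K$ by an arrow, so a weight $\chi$ for $K$, extended by zero, satisfies \eqref{SumOne} on $K\sqcup K'$. Use it to form the charts \eqref{Chart} at a given map and at its restriction. In these charts, the restriction of maps becomes the restriction to $K$ of solutions of \eqref{Linear}. The latter is a linear isomorphism, with continuous inverse \eqref{Projection}.
\end{proof}

\begin{definition}\label{Equivalence}
Fix charts $\tilde U_1,\dots,\tilde U_k$ centered at the marked points of corollary~\ref{Germs}. Consider all covers whose first $k$ balls lie in these charts, with arbitrary radii and arbitrary further balls. For two such covers $K,K'$, let $e_i$ be the germ at $0$ of the identity of $\tilde U_i$, viewed as an arrow from $K_i$ to $K'_i$. A \emph{link} is an element of $\sM(K\sqcup K')$ that sends $e_1,\dots,e_k$ to identity germs. Two complete maps are \emph{equivalent} if they are the two restrictions of a link.
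\end{definition}

Equivalent maps have the same germs of lifts and the same homomorphisms at the marked points. The relation is plainly reflexive and symmetric. For transitivity, take links over $K\sqcup K'$ and $K'\sqcup K''$ that agree over $K'$. Factor an arrow from $K$ to $K''$ as $\beta\alpha$ through an interior point of $K'$, and assign to it $\Theta(\beta)\Theta(\alpha)$. This is independent of the factorization, which can locally be chosen continuously, and it defines a link over $K\sqcup K''$.

\begin{proof}[Proof of corollary~\ref{Germs}]
Let $q$ be the quotient map. The links form an open subset of $\sM(K\sqcup K')$. By lemma~\ref{Restriction}, whenever two maps are equivalent there is a diffeomorphism between neighborhoods of them that takes one to the other and commutes with $q$. In particular $q$ is open. It remains to show that $q$ is locally injective and that the relation is closed.

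Suppose that $\st g,\st g'\in\sN(\st f,\eps)$ are joined by a link. For $y\in K$, let $\tau(y)\in H$ be its value on the canonical arrow between the two copies of $y$. Then
\[
\tau(t\gamma)\,\Theta_g(\gamma)=\Theta_{g'}(\gamma)\,\tau(s\gamma).
\]
The set $S$ where $\tau$ is an identity germ is open and closed in $K$, and $\tilde g=\tilde g'$ on $S$. If $s\gamma\in S$, then $\Theta_g(\gamma)$ and $\Theta_{g'}(\gamma)$ are the same germ of some $h_j$, so $t\gamma\in S$. Thus $S$ and $K\setminus S$ have disjoint compact images in $\cO$. The first image contains the marked points, so $S=K$ and $\st g=\st g'$.

Next let $\st g_\nu\to\st f$ in $\sM(K)$ and $\st g'_\nu\to\st f'$ in $\sM(K')$, with links $(\tilde g_\nu\sqcup\tilde g'_\nu,\Theta_\nu)$. Put $\ell=\tilde f\sqcup\tilde f'$, and let $G'$ be the compact space of arrows of $K\sqcup K'$. An arrow $\gamma\in G'$ that ends at an interior point has arbitrarily small connected neighborhoods in $G'$. By lemma~\ref{Sheets} applied to $\cP$, each $\Theta_\nu$ with $\nu$ large maps a fixed such neighborhood into a single $[h]$, where $h$ comes from a finite list of transitions defined near $\ell(s\gamma)$. The same holds near every arrow of $G'$, since arrows can locally be written continuously as $\beta^{-1}\alpha$ with $\alpha,\beta$ ending at an interior point.

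Shrink these neighborhoods so that $\ell\circ s$ maps each into the domains of its listed transitions, and cover $G'$ by finitely many of them. Pass to a subsequence along which all choices of $h$ are constant. Then $\Theta_\nu$ converges pointwise to a continuous map $\Theta$, given locally by the germ of $h$ at $\ell(s\gamma)$. Since $H$ is Hausdorff and its identity germs form a closed set, $(\ell,\Theta)$ is a link between $\st f$ and $\st f'$. The spaces involved are first countable, so the relation is closed.
\end{proof}

\begin{proof}[Proof of corollary~\ref{ManifoldTarget}]
If $\cP$ is a manifold, exactly one arrow joins any two points of $V$ with the same image, so $\Theta_f$ is determined by $\tilde f$. The complete maps over $K$ with prescribed target charts $V_i$ thus form the open set of $f\in C^r(\cO,\cP)$ with $f(\pi(K_i))\subset\pi(V_i)$ for all $i$. Such sets cover $C^r(\cO,\cP)$. The intersection of two of them is a third, over $K\sqcup K'$, so their smooth structures agree by lemma~\ref{Restriction}.
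\end{proof}

\section{A Lemma from Infinite-dimensional Calculus}\label{AnalysisSection}

Between Banach spaces, $C^\infty$ has its usual meaning. Between Fr\'echet spaces it means that all iterated directional derivatives exist and are jointly continuous. Such maps take smooth curves to smooth curves, so they are also smooth in the convenient sense \cite{KM} used in \cite{BB13}. The following form of the $\Omega$-lemma (compare \cite{Pal}) involves no orbifolds.

\begin{lemma}\label{Omega}
Let $W\subset K\times\R^m$ be open, and suppose that $F\colon W\to\R^d$ and all its derivatives in the second variable $v$ are $C^r$. On the open set of $u\in\sE$ whose graph lies in $W$, put $(F_*u)(y)=F(y,u(y))$.
\begin{enumerate}
\item The map $F_*$, with values in $C^r(K,\R^d)$, is $C^\infty$.
\item If $d=m$, each $F(y,\cdot)$ is injective, and $D_vF$ is everywhere invertible, then $F_*$ is a $C^\infty$ diffeomorphism onto an open subset of $\sE$.
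\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each derivative of $F_*u$ of order at most $r$ is a polynomial in derivatives of $u$ and derivatives of $F$ along the graph of $u$. The latter are uniformly continuous on a compact neighborhood of that graph. Hence $F_*$ is continuous, and so is $(D_vF)_*$. For small $w$ we have
\[
F_*(u+w)-F_*(u)=\Bigl(\int_0^1(D_vF)_*(u+\lambda w)\,d\lambda\Bigr)w,
\]
as one sees by evaluating at each point of $K$. Multiplication of $C^r$ functions is continuous and bilinear. It follows that $F_*$ is $C^1$, with $DF_*(u)w=(D_vF)_*(u)\,w$. Now $D_vF$ satisfies the same hypothesis as $F$. So if all operators of this kind are $C^p$, then all are $C^{p+1}$.

(2) The map $\hat F(y,v)=(y,F(y,v))$ is injective. Near each point it extends to a $C^r$ map of the same form, on an open subset of Euclidean space, with invertible derivative. By the inverse function theorem, $\hat F(W)$ is open in $K\times\R^m$ and $\hat F^{-1}(y,w)=(y,R(y,w))$ is $C^r$. Also $D_wR=(D_vF)^{-1}\circ\hat F^{-1}$. By induction, each derivative of $R$ in $w$ is a polynomial in the entries of $(D_vF)^{-1}$ and the $v$-derivatives of $F$, composed with $\hat F^{-1}$. It is therefore $C^r$. Thus (1) applies to $R$, and $R_*$, defined on the open set of maps with graph in $\hat F(W)$, is a $C^\infty$ inverse of $F_*$.
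\end{proof}

\end{document}
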